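\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the Jing--Wu theorem]{A short proof of the Jing--Wu theorem on $(k,\ell)$-sum-free subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M_{(k,\ell)}(N)$ be the largest size of a $(k,\ell)$-sum-free subset that can be guaranteed in a set of $N$ positive integers. Jing and Wu proved that $\M_{(k,\ell)}(N)-N/(k+\ell)$ is always nonnegative and $o(N)$, and that it is $\gg\log N/\log\log N$ for infinitely many pairs $(k,\ell)$.

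We give a short proof of their theorem. The upper bound comes from an elementary sumset inequality in $\QQ$, without Szemer\'edi's theorem or any structure theory. The lower bounds come from integrating a product of two nonnegative functions, without a Littlewood-type estimate. The same argument improves $\log N/\log\log N$ to $N^{1/2-o(1)}$, and applies whenever $k-\ell$ does not divide $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os \cite{Erdos} proved in 1965 that among any $N$ positive integers one can find $N/3$ containing no solution of $x+y=z$, and he asked how far this can be improved. More generally, for integers $k>\ell\geq1$, call a set \emph{$(k,\ell)$-sum-free} if it contains no solution of $x_1+\dots+x_k=y_1+\dots+y_\ell$, repetitions being allowed. Write $\M_{(k,\ell)}(A)$ for the size of a largest such subset of $A$, and put
\[
\M_{(k,\ell)}(N)=\min_{A\subseteq\NN^{>0},\ |A|=N}\M_{(k,\ell)}(A).
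\]

For the pair $(2,1)$, the lower bound was raised to $(N+1)/3$ by Alon and Kleitman \cite{AK}, to $(N+2)/3$ by Bourgain \cite{Bourgain}, to $N/3+c\log\log N$ by Bedert \cite{Bedert}, and to $N/3+c\sqrt{\log N}$ by Han and Zhong \cite{HZ}. Bourgain also showed that $\M_{(3,1)}(N)\geq N/4+c\log N/\log\log N$.

In the other direction, Eberhard, Green, and Manners \cite{EGM} used the arithmetic regularity lemma to show that the constant $1/3$ is sharp. Zhang \cite{Zhang} recently obtained the error term $O(N/\log N)$, using inverse theorems for sumsets and hypergraph containers. Eberhard \cite{Eberhard} found the sharp constant for all pairs $(k,1)$. His proof goes through a structure theorem of \L uczak and Schoen \cite{LS}, which rests on Szemer\'edi's theorem. For general pairs, Jing and Wu \cite[Theorem 1.1]{JW} proved the following.

\begin{theorem}[Jing--Wu]\label{thm:main}
Let $k>\ell\geq1$ be integers. In \emph{(ii)} and \emph{(iii)}, $N\geq3$ and the constant $c>0$ depends only on $k,\ell$.\medskip

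\noindent\emph{(i)} $\M_{(k,\ell)}(N)\geq\frac{N}{k+\ell}$.\medskip

\noindent\emph{(ii)} If $k=5\ell$, then $\M_{(k,\ell)}(N)\geq\frac{N}{k+\ell}+c\frac{\log N}{\log\log N}$.\medskip

\noindent\emph{(iii)} Given a set $A$ of $N$ positive integers and an even $u>0$, there is an odd $v<u$ such that $\M_{(k,\ell)}(A)\geq\frac{N}{k+\ell}+c\frac{\log N}{\log\log N}$ whenever $k=(u+v)\ell/(u-v)$.\medskip

\noindent\emph{(iv)} $\M_{(k,\ell)}(N)=\big(\frac1{k+\ell}+o(1)\big)N$.
\end{theorem}

This paper gives a simpler proof of the whole theorem. Parts (ii) and (iii) are obtained together, from a stronger statement which appears to be new even for the pair $(3,1)$.

\begin{theorem}\label{thm:power}
Let $k>\ell\geq1$ satisfy $k-\ell\geq2\gcd(k,\ell)$, and let $\varepsilon>0$. There is $c=c(k,\ell,\varepsilon)>0$ such that for all $N\geq1$,
\[
\M_{(k,\ell)}(N)\geq\frac{N}{k+\ell}+cN^{1/2-\varepsilon}.
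\]
\end{theorem}

In both (ii) and (iii), $k/\ell$ is a ratio of odd integers, so $(k-\ell)/\gcd(k,\ell)$ is even. Thus Theorem~\ref{thm:power} implies (ii), and it implies (iii) for \emph{every} odd $v$ with $0<v<u$.

The proof of (ii) and (iii) in \cite{JW} follows Bourgain. It solves trigonometric linear systems to produce suitable Fourier coefficients, sieves them, and reworks the McGehee--Pigno--Smith proof \cite{MPS} of the Littlewood conjecture to accommodate the sieve error. The outcome is a lower bound for an $L^1$ norm. We use the one-sided nature of the problem directly. If a bounded real function $G$ on $\RR/\ZZ$ has mean zero and $G\leq M$, then
\begin{equation}\label{eq:key}
0\leq\int_0^1\big(M-G(x)\big)\big(M-G(-x)\big)\,dx=M^2+2\re\sum_{n\geq1}\widehat G(n)^2 .
\end{equation}
So $M$ is large when the Fourier coefficients lie closer to the imaginary axis than to the real axis. A single average over dilations arranges this.

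Inequality \eqref{eq:key}, and the idea of exploiting non-real coefficients, come from Bedert's work on Chowla's cosine problem \cite[Sections 3 and 5]{Chowla}. Our averaging weight is a resonator of the kind used by Aistleitner, Mahatab, and Munsch \cite{AMM}. We analyse it with random Euler products, as Lewko and Radziwi\l\l\ \cite{LR} did for GCD sums. The separation of small and large primes is already in \cite{Bourgain}.

For (iv), Jing and Wu follow Eberhard in passing from F\o lner sets to an infinite subset of $\NN$. They then extend the \L uczak--Schoen theorem, using Szemer\'edi's theorem, to show that a dense $(k,\ell)$-sum-free set lies in a periodic one. We keep Eberhard's limiting argument, but take the limit in $\QQ$. This group has no proper subgroup of finite index, so periodic sets cause no difficulty, and a short argument with Dyson's transform \cite{Dyson} replaces the structure theorem. The inequality it yields is an analogue of Kneser's inequality for connected groups \cite{Kneser}. Using the transform for such inequalities is classical, and deeper results of this type for countable groups are due to Griesmer \cite{Griesmer} and to Bj\"orklund and Fish \cite{BF}. We need none of these results.

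\subsection*{Overview}
Section 2 lists the textbook facts we use. Section 3 constructs the averaging weight. Section 4 recalls the argument of Erd\H os, which gives Theorem~\ref{thm:main}~(i), and Section 5 proves Theorem~\ref{thm:power}. Part (iv) is proved in Sections 6 and 7, which do not depend on Sections 3 and 5. Section 8 discusses the limits of the method.

\section{Preliminaries}

\subsection{Notation}
We write $\TT=\RR/\ZZ$, $e(x)=e^{2\pi ix}$, and $\widehat f(n)=\int_\TT f(x)e(-nx)\,dx$. The $j$-fold sumset of $S$ is $jS$, and its dilate by $r$ is $r\cdot S$. Thus $S$ is $(k,\ell)$-sum-free exactly when $0\notin kS-\ell S$. The letter $p$ denotes a prime. Asymptotic notation may depend on fixed data such as $k$ and $\ell$, but it is always uniform in the set $A$.

\subsection{Primes}
We use the estimates of Chebyshev and Mertens \cite[Section 2.2]{MV} in the following form, the second being a consequence of the first:
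\[
\pi(P)\ll\frac{P}{\log P},\qquad \sum_{p>P}\frac1{p^2}\ll\frac1{P\log P},
\]
\[
\sum_{p\leq P}\frac{\log p}{p-1}\ll\log P,\qquad \prod_{p\leq P}\Big(1-\frac1p\Big)^{-1}\ll\log P.
\]
If $\chi$ is a non-principal Dirichlet character, then $L(1,\chi)=\sum_{n\geq1}\chi(n)/n$ converges, and by another theorem of Mertens \cite[Theorem 4.11]{MV},
\begin{equation}\label{eq:mertens}
\lim_{P\to\infty}\prod_{p\leq P}\Big(1-\frac{\chi(p)}p\Big)^{-1}=L(1,\chi).
\end{equation}

\subsection{Probability}
Let the variables $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively to $\NN^{>0}$. By unique factorization, the $X(n)$ are orthonormal in $L^2(\PP)$. We also use Hoeffding's lemma: if a real random variable $\xi$ has mean zero and $|\xi|\leq c$, then by convexity $\EE e^{t\xi}\leq\cosh(tc)\leq e^{t^2c^2/2}$.

\subsection{Invariant means}\label{sec:means}
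An \emph{invariant mean} is a translation-invariant, finitely additive probability measure defined on all subsets of $\QQ$. For $S\subseteq\QQ$ put
\[
\overline d(S)=\limsup_{n\to\infty}\frac{|S\cap I_n|}{|I_n|},\qquad\text{where }I_n=\Big(\frac1{n!}\cdot\ZZ\Big)\cap(0,n].
\]
For each $S$ there is an invariant mean $\mu$ with $\mu(S)=\overline d(S)$. Indeed, pass to a subsequence realizing the upper limit, and let $\mu(E)$ be the limit of $|E\cap I_n|/|I_n|$ along a non-principal ultrafilter on that subsequence. It is invariant because $|I_n\triangle(I_n+t)|=o(|I_n|)$ for each $t\in\QQ$.

\section{A resonance estimate}\label{sec:res}

Let $A$ be a set of $N$ positive integers, with $N$ large. Put $P=\log N$ and $\sigma=(\log P)^{-9}$. Let $\cS$ be the set of positive integers with no prime factor exceeding $P$, and define
\[
W=\sum_{m\in\cS}m^{-\sigma},\qquad b(n)=\sum_{\substack{a\in A,\ m\in\cS\\ am=n}}m^{-\sigma}.
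\]
Since $1-p^{-\sigma}\geq1-2^{-\sigma}\geq\sigma/2$, we have
\begin{equation}\label{eq:W}
W\leq(2/\sigma)^{\pi(P)}=e^{o(P)}=N^{o(1)}.
\end{equation}
The definition of $b$ gives
\begin{equation}\label{eq:b}
\|b\|_1=NW,\qquad \|b\|_2^2\geq N,\qquad b(mn)\geq m^{-\sigma}b(n)\quad(m\in\cS,\ n\geq1).
\end{equation}

Let $R=\sum_nb(n)X(n)$, and consider the probability measure
\[
d\nu=\|b\|_2^{-2}\,|R|^2\,d\PP .
\]
We need two properties of $\nu$. First, by \eqref{eq:W} and \eqref{eq:b},
\begin{equation}\label{eq:density}
d\nu/d\PP\leq NW^2\leq e^{2P}.
\end{equation}
Second, for $m\in\cS$ we have $\int X(m)\,d\nu=\|b\|_2^{-2}\sum_nb(n)b(mn)\geq m^{-\sigma}$, so
\begin{equation}\label{eq:near}
\int|X(m)-1|^4\,d\nu\leq4\int|X(m)-1|^2\,d\nu\leq8(1-m^{-\sigma})\leq8\sigma\log m.
\end{equation}
These properties allow us to replace $X$ by $1$ in an $L$-series.

\begin{lemma}\label{lem:euler}
Fix an integer $d\geq1$ and a non-principal Dirichlet character $\chi$, and let $L_\chi=\sum_{n\geq1}\chi(n)X(n)/n\in L^2(\PP)$. Then, as $N\to\infty$,
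\[
\|X(d)L_\chi-L(1,\chi)\|_{L^2(\nu)}=o(1).
\]
\end{lemma}

\begin{proof}
For large $N$ we have $d\in\cS$, so by \eqref{eq:near} it is enough to treat $d=1$. The variables $Y_p=-\log(1-\chi(p)X(p)/p)$ are independent, have mean zero, and satisfy $|Y_p|\leq2/p$. Hence $Y=\sum_{p>P}Y_p$ converges almost surely. Put
\[
Z=\sum_{m\in\cS}\frac{\chi(m)X(m)}m,\qquad z=\sum_{m\in\cS}\frac{\chi(m)}m .
\]
The partial Euler products of $L_\chi$ converge to it in $L^2(\PP)$, so $L_\chi=Ze^Y$ almost surely. Also $z=L(1,\chi)+o(1)$ by \eqref{eq:mertens}.

For the small primes, \eqref{eq:near} and the bound $(\log m)^{1/4}\leq2\log m$ give
\begin{align*}
\|Z-z\|_{L^4(\nu)}\ll\sigma^{1/4}\sum_{m\in\cS}\frac{\log m}m
&=\sigma^{1/4}\prod_{p\leq P}\Big(1-\frac1p\Big)^{-1}\sum_{p\leq P}\frac{\log p}{p-1}\\
&\ll\sigma^{1/4}(\log P)^2=o(1).
\end{align*}

For the large primes, take $t=P\sqrt{\log P}$. Since $|Y|\leq2\max_{\zeta^4=1}\re(\zeta Y)$, Hoeffding's lemma, independence, and Fatou's lemma give
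\[
\EE e^{t|Y|}\leq4\exp\Big(8t^2\sum_{p>P}p^{-2}\Big)=e^{O(P)}.
\]
By H\"older's inequality and \eqref{eq:density},
\[
\int e^{4|Y|}\,d\nu\leq\big(e^{2P}\,\EE e^{t|Y|}\big)^{4/t}\leq e^{O(P/t)}=1+o(1).
\]
As $|e^Y-1|^4\leq e^{4|Y|}-1$, we get $\|e^Y-1\|_{L^4(\nu)}=o(1)$. The lemma follows by applying the Cauchy--Schwarz inequality to $L_\chi-z=(Z-z)e^Y+z(e^Y-1)$.
\end{proof}

\section{$(k,\ell)$-sum-free intervals in the torus}

The material of this section is known. The averaging is due to Erd\H os \cite{Erdos} and the strict inequality to Alon and Kleitman \cite{AK}. The intervals and the reduction to coprime pairs appear in \cite{JW,JW2}. Let
\[
\Omega_{k,\ell}=\Big(\frac{\ell}{k^2-\ell^2},\frac{k}{k^2-\ell^2}\Big),
\]
an interval of length $1/(k+\ell)$ with midpoint $1/(2(k-\ell))$. In $\RR$ we have $k\Omega_{k,\ell}-\ell\Omega_{k,\ell}=(0,1)$, so $\Omega_{k,\ell}$ is $(k,\ell)$-sum-free in $\TT$.

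Let $g=\gcd(k,\ell)$ and $\Omega=\Omega_{k/g,\ell/g}$. Given a set $A$ of $N$ positive integers, put
\[
f=\mathbf 1_\Omega-\frac g{k+\ell},\qquad F(x)=\sum_{a\in A}f(ax),\qquad K=\max_{x\in\TT}F(x).
\]

\begin{lemma}\label{lem:erdos}
We have $\M_{(k,\ell)}(A)\geq\frac N{k+\ell}+\frac Kg\geq\frac{N+1}{k+\ell}$. In particular, Theorem~\ref{thm:main}~\emph{(i)} holds.
\end{lemma}

\begin{proof}
The set $\{y\in\TT\mid gy\in\Omega\}$ is the union of the $g$ intervals $\Omega_{k,\ell}+j/g$. Each is $(k,\ell)$-sum-free, because $g\mid k-\ell$. Choose $y$ with $F(gy)=K$. Then $ay$ lies in this union for $gN/(k+\ell)+K$ elements $a\in A$. One interval receives at least a $1/g$ share of them, and these elements form a $(k,\ell)$-sum-free set.

The function $F$ has mean zero and is negative near $0$, so $K>0$. Its values are integer multiples of $g/(k+\ell)$, which gives the second inequality.
\end{proof}

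\section{Lower bounds}

Since $K$ depends on $(k,\ell)$ only through $k/\ell$, Lemma~\ref{lem:erdos} reduces Theorem~\ref{thm:power} to the following assertion: if $\gcd(k,\ell)=1$ and $k-\ell\geq2$, then $K\geq N^{1/2-o(1)}$ as $N\to\infty$. Bounded $N$ are covered by the second inequality of that lemma. We assume these two conditions on $k,\ell$ throughout the section, and keep the notation of Section~\ref{sec:res}.

\begin{lemma}\label{lem:lambda}
Let $\Lambda=\sum_{n\geq1}\widehat f(n)X(n)\in L^2(\PP)$. The series $\lambda=\sum_{n\geq1}\widehat f(n)$ converges, and
\[
\|\Lambda-\lambda\|_{L^2(\nu)}=o(1),\qquad \re(\lambda^2)<0.
\]
\end{lemma}

\begin{proof}
Let $q=k^2-\ell^2$, which is coprime to both $k$ and $\ell$. Group the integers $n\geq1$ according to $d=\gcd(n,q)$. Then $n=dm$ with $m$ coprime to $r=q/d$, and
\[
\widehat f(dm)=\frac{e(-\ell m/r)-e(-km/r)}{2\pi i\,dm}.
\]
Multiplication by $k$ or by $\ell$ permutes $(\ZZ/r\ZZ)^\times$, so the numerator has sum zero over this group. On this group it is therefore a linear combination of non-principal characters. It follows that the series for $\lambda$ converges, and that
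\[
\Lambda=\sum_{d,\chi}c_{d,\chi}X(d)L_\chi,\qquad \lambda=\sum_{d,\chi}c_{d,\chi}L(1,\chi).
\]
Here $d\mid q$, $\chi$ runs over the non-principal characters modulo $q/d$, and the coefficients depend only on $k,\ell$. Lemma~\ref{lem:euler} now gives the first estimate.

As $\rho\uparrow1$, the sum $\sum_{n\geq1}\rho^ne(-nx)$ tends to $1/(e(x)-1)=-\frac12(1+i\cot\pi x)$ uniformly on $\Omega$. By Abel's theorem,
\[
\lambda=-\frac12\int_\Omega(1+i\cot\pi x)\,dx=-\frac{1+i\kappa}{2(k+\ell)},
\]
where $\kappa$ is the average of $\cot\pi x$ over $\Omega$. The midpoint of $\Omega$ is at most $1/4$, so $\Omega\subseteq(0,1/2)$. There $\cot\pi x$ is decreasing and strictly convex. Hence $\kappa>\cot(\pi/4)=1$, which means that $\re(\lambda^2)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Consider the uniformly convergent sum
\[
G(x)=\sum_{m\in\cS}m^{-\sigma}F(mx)=\sum_{n\geq1}b(n)f(nx).
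\]
It has mean zero, and $G\leq KW$. For $n\geq1$ we have $\widehat G(n)=\sum_{m\mid n}b(m)\widehat f(n/m)$, which is the coefficient of $X(n)$ in $R\Lambda$. By orthonormality and Lemma~\ref{lem:lambda},
\[
\sum_{n\geq1}|\widehat G(n)-\lambda b(n)|^2=\EE|R(\Lambda-\lambda)|^2=\|b\|_2^2\,\|\Lambda-\lambda\|_{L^2(\nu)}^2=o(\|b\|_2^2).
\]
Since $b$ is real, the Cauchy--Schwarz inequality gives $\sum_{n\geq1}\widehat G(n)^2=(\lambda^2+o(1))\|b\|_2^2$. Now \eqref{eq:key} with $M=KW$, together with \eqref{eq:b}, yields
\[
K^2W^2\geq\big({-2}\re(\lambda^2)-o(1)\big)\|b\|_2^2\gg N.
\]
By \eqref{eq:W}, $K\geq N^{1/2-o(1)}$. This proves Theorem~\ref{thm:power}, and with it Theorem~\ref{thm:main} (ii) and (iii).
\end{proof}

\section{Density of infinite $(k,\ell)$-sum-free sets}

From now on $k>\ell\geq1$ are arbitrary.

\begin{theorem}\label{thm:Q}
Every $(k,\ell)$-sum-free set $S\subseteq\QQ$ satisfies $\overline d(S)\leq\frac1{k+\ell}$.
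\end{theorem}

The proof needs one lemma.

\begin{lemma}\label{lem:kneser}
Let $\mu$ be an invariant mean, and let $B,C\subseteq\QQ$ be nonempty sets with $B+C-C\neq\QQ$. Then $\mu(B+C)\geq\mu(B)+\mu(C)$.
\end{lemma}

\begin{proof}
Call a pair $(U,V)$ of nonempty subsets of $\QQ$ \emph{admissible} if
\[
V\subseteq C,\qquad U+V\subseteq B+C,\qquad \mu(U)+\mu(V)=\mu(B)+\mu(C).
\]
For example, $(B,C)$ is admissible. For any admissible pair, $B+C$ contains a translate of $U$, so $\mu(B+C)\geq\mu(B)+\mu(C)-\mu(V)$. It thus suffices to show that the infimum $\beta$ of $\mu(V)$ over admissible pairs is zero.

Suppose $\beta>0$. Let $r=\lceil2/\beta\rceil$, and fix an admissible pair with $\mu(V)<\beta+r^{-2}$. For $x\in U-V$, the Dyson transform
\[
\big(U\cup(V+x),\ V\cap(U-x)\big)
\]
is again admissible. Indeed, its second set is nonempty, its sumset lies in $U+V$, and inclusion--exclusion for $U$ and $V+x$ shows that the total measure is unchanged. Its second set therefore has measure at least $\beta$, so
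\begin{equation}\label{eq:stable}
\mu\big(V\setminus(U-x)\big)<r^{-2}\qquad\text{for all }x\in U-V.
\end{equation}

Let $H$ be the group of all $t\in\QQ$ with $U-V+t=U-V$. We claim that $t\in H$ whenever $\mu(V\cap(V+t))\geq r^{-2}$. Given $x\in U-V$, by \eqref{eq:stable} some $v\in V\cap(V+t)$ lies in $U-x$, and then
\[
x+t=(v+x)-(v-t)\in U-V.
\]
The hypothesis on $t$ also holds for $-t$, so the claim follows.

Take any $t_1,\dots,t_r\in\QQ$. The measures of the sets $V+t_i$ add up to at least $2$, so the measures of their pairwise intersections add up to at least $1$. By the claim, $t_i-t_j\in H$ for some $i\neq j$. Thus $H$ has finite index $n$, and $\QQ=n\cdot\QQ\subseteq H$. Hence $U-V=\QQ$, and so $B+C-C\supseteq U+V-V=\QQ$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
We may assume $S\neq\varnothing$. As in Section~\ref{sec:means}, take an invariant mean with $\mu(S)=\overline d(S)$. For $2\leq j\leq k$, a translate of $jS-S$ lies in $kS-\ell S$, which omits $0$. So Lemma~\ref{lem:kneser} applies to $B=(j-1)S$ and $C=S$. By induction, $\mu(jS)\geq j\mu(S)$ for $1\leq j\leq k$. As $kS$ and $\ell S$ are disjoint,
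\[
1\geq\mu(kS)+\mu(\ell S)\geq(k+\ell)\mu(S).\qedhere
\]
\end{proof}

\section{Upper bound constructions}

Let $p_1,p_2,\dots$ be the primes, and consider the F\o lner sets
\[
\Phi_j=\{p_1^{e_1}\cdots p_j^{e_j}\mid 0\leq e_1,\dots,e_j<j\}.
\]
For each fixed rational $r>0$ we have $|\Phi_j\setminus(r\cdot\Phi_j)|=o(|\Phi_j|)$. The next lemma is the limiting argument of Eberhard \cite[Section 3]{Eberhard}, carried out in $\QQ$.

\begin{lemma}\label{lem:limit}
If $\M_{(k,\ell)}(\Phi_j)\geq\delta|\Phi_j|$ for infinitely many $j$, then some $(k,\ell)$-sum-free set $S\subseteq\QQ$ has $\overline d(S)\geq\delta$.
\end{lemma}

\begin{proof}
For each such $j$, take a largest $(k,\ell)$-sum-free set $S_j\subseteq\Phi_j$, and choose $x\in\Phi_j$ uniformly at random. The random set $x^{-1}\cdot S_j$ is $(k,\ell)$-sum-free. It contains a fixed rational $r>0$ with probability
\[
\frac{|S_j\cap(r\cdot\Phi_j)|}{|\Phi_j|}\geq\delta-o(1).
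\]
The $(k,\ell)$-sum-free sets form a closed subset of the compact metrizable space $\{0,1\}^\QQ$. So a subsequence of these random sets converges in law to a random $(k,\ell)$-sum-free set $S$. The event $r\in S$ is both open and closed, so it has probability at least $\delta$ for every rational $r>0$. By Fatou's lemma for bounded variables,
\[
\EE\,\overline d(S)\geq\limsup_{n\to\infty}\frac{\EE|S\cap I_n|}{|I_n|}\geq\delta .
\]
Some value of $S$ therefore has $\overline d(S)\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \emph{(iv)}]
The quantity $\M_{(k,\ell)}(A)$ is invariant under dilation and subadditive under unions. Taking disjoint dilates of extremal sets, as in \cite{EGM}, shows that $\M_{(k,\ell)}(N)$ is subadditive in $N$. By Fekete's lemma, $\M_{(k,\ell)}(N)/N$ converges to its infimum $\delta$. Part (i) gives $\delta\geq1/(k+\ell)$. Since $\M_{(k,\ell)}(\Phi_j)\geq\delta|\Phi_j|$ for every $j$, Lemma~\ref{lem:limit} and Theorem~\ref{thm:Q} give $\delta\leq1/(k+\ell)$.
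\end{proof}

\section{Concluding remarks}

Jing and Wu conjectured in \cite[Section 9]{JW} that $\M_{(k,\ell)}(N)-N/(k+\ell)\to\infty$ whenever $k\geq\ell+2$. Theorem~\ref{thm:power} confirms this unless $k-\ell$ divides $\ell$, and in particular for all coprime pairs with $k\geq\ell+2$. When $k-\ell$ divides $\ell$, the interval $\Omega$ is symmetric, so $\lambda$ is real and \eqref{eq:key} gives nothing. Among these pairs, those with $k=2\ell$ are treated in \cite{JW2,Bedert,HZ}.

We have not considered the separate result \cite[Theorem 1.2]{JW} on sums of distinct elements. Also, like the original, our proof of (iv) uses compactness and gives no rate. The bound of Zhang \cite{Zhang} for the pair $(2,1)$ suggests the following problem.

\begin{question}
Is $\M_{(k,\ell)}(N)\leq N/(k+\ell)+O(N/\log N)$ for all $k>\ell\geq1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMM} C. Aistleitner, K. Mahatab, and M. Munsch, \emph{Extreme values of the Riemann zeta function on the 1-line}, Int. Math. Res. Not. (2019), 6924--6932.

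\bibitem{AK} N. Alon and D. J. Kleitman, \emph{Sum-free subsets}, A tribute to Paul Erd\H os, Cambridge Univ. Press, 1990, 13--26.

\bibitem{Bedert} B. Bedert, \emph{Large sum-free subsets of sets of integers via $L^1$-estimates for trigonometric series}, arXiv:2502.08624.

\bibitem{Chowla} B. Bedert, \emph{Polynomial bounds for the Chowla cosine problem}, arXiv:2509.05260.

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{Approximate invariance for ergodic actions of amenable groups}, arXiv:1607.02575.

\bibitem{Bourgain} J. Bourgain, \emph{Estimates related to sumfree subsets of sets of integers}, Israel J. Math. \textbf{97} (1997), 71--92.

\bibitem{Dyson} F. J. Dyson, \emph{A theorem on the densities of sets of integers}, J. London Math. Soc. \textbf{20} (1945), 8--14.

\bibitem{Eberhard} S. Eberhard, \emph{F\o lner sequences and sum-free sets}, Bull. Lond. Math. Soc. \textbf{47} (2015), 21--28.

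\bibitem{EGM} S. Eberhard, B. Green, and F. Manners, \emph{Sets of integers with no large sum-free subset}, Ann. of Math. (2) \textbf{180} (2014), 621--652.

\bibitem{Erdos} P. Erd\H os, \emph{Extremal problems in number theory}, Proc. Sympos. Pure Math., vol. 8, Amer. Math. Soc., 1965, 181--189.

\bibitem{Griesmer} J. T. Griesmer, \emph{Small-sum pairs for upper Banach density in countable abelian groups}, Adv. Math. \textbf{246} (2013), 220--264.

\bibitem{HZ} D. Han and Q. Zhong, \emph{The lower bound for sum-free subsets of sets of integers}, arXiv:2611.38923.

\bibitem{JW} Y. Jing and S. Wu, \emph{The largest $(k,\ell)$-sum-free subsets}, arXiv:2001.05632.

\bibitem{JW2} Y. Jing and S. Wu, \emph{A note on the largest sum-free sets of integers}, arXiv:2011.09963.

\bibitem{Kneser} M. Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. \textbf{66} (1956), 88--110.

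\bibitem{LR} M. Lewko and M. Radziwi\l\l, \emph{Refinements of G\'al's theorem and applications}, Adv. Math. \textbf{305} (2017), 280--297.

\bibitem{LS} T. \L uczak and T. Schoen, \emph{On infinite sum-free sets of natural numbers}, J. Number Theory \textbf{66} (1997), 211--224.

\bibitem{MPS} O. C. McGehee, L. Pigno, and B. Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. (2) \textbf{113} (1981), 613--618.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge Univ. Press, 2007.

\bibitem{Zhang} X. Zhang, \emph{A logarithmic saving in the sum-free subset problem}, arXiv:2611.31828.

\end{thebibliography}

\end{document}
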